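# Sharp onset of noise-driven avalanches within the Lorenz scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorenz model of a sand pile with a fluctuating control parameter is studied without the adiabatic approximation. The growth rate of a small flux is expressed exactly as the mean of a root of a random scalar equation. From this formula we prove that, for all relaxation times and every driven slope between zero and the deterministic threshold, the avalanche state appears at a single critical noise intensity. For nonnegative Rayleigh parameter, this settles a question left open by Coti Zelati and Hairer. The critical intensity is determined up to an absolute factor, and it diverges in the adiabatic limit. Slightly above the deterministic threshold the transition is reentrant.

## I. Introduction

Self-organized criticality [1] concerns systems that sustain avalanches although no parameter is tuned to a threshold. Olemskoi, Khomenko and Kharchenko [2] described it by three coupled equations of Lorenz type. Their central conclusion was that the avalanche regime is created by noise in the control parameter. In the basic case their equations are

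$$\dot u=-u+v,\qquad \epsilon\dot v=-v+uS,\qquad \delta\dot S=S_0-S-uv+\sqrt I\,\xi(t). \tag{1}$$

Here $u,v$ are velocity components, $S$ is the slope, $S_0$ is its driven value, and $\xi$ is standard white noise. Eliminating $v$ and $S$ formally for $\epsilon,\delta\ll1$, they found a phase diagram independent of $\epsilon$ and $\delta$, and a distribution $P(u)\sim u^{-2}$.

System (1) is the Lorenz system with $\sigma=\epsilon$, $\beta=\epsilon/\delta$ and $\rho=S_0$. Coti Zelati and Hairer [3] proved that for $S_0<1$ there are two intensities $0<I_\star\le I^\star<\infty$ such that an avalanche state is absent below the first and present above the second. They expected that $I_\star=I^\star$, and that for $S_0>1$ this state exists at every intensity, but left both points open. Later work treats large-noise asymptotics in a general setting [4] and convergence to the stationary states [5]. To our knowledge, uniqueness of the threshold has remained unproved.

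The difficulty lies in the Lyapunov exponent of an oscillator with Ornstein–Uhlenbeck frequency. The white-noise problem is solvable [6,7], but colored noise has been treated by approximations and numerics [8]. Moreover, the exponent is not monotone in the noise, so a simple comparison argument cannot work.

Section II reduces the problem to this oscillator and lists the known facts that we use. Section III derives an exact formula for its exponent. Section IV proves a differential inequality for the roots entering the formula. Section V shows that the exponent increases strictly once it has regained its noiseless value. The phase diagram follows in Section VI and is discussed in Section VII. Section VIII is an Appendix of auxiliary estimates.

## II. Stability of the resting state

The axis $u=v=0$ is invariant and carries a Gaussian stationary distribution, the *resting state*. An *avalanche state* is a stationary probability distribution giving no mass to the axis.

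On the axis, $S=S_0+\sqrt{I/2\delta}\,Z$, where $Z$ is the centered stationary Gaussian process with covariance $e^{-\gamma|t|}$ and $\gamma=1/\delta$. Linearizing (1) and putting $u=e^{-\Gamma t}\psi$ gives

$$\ddot\psi=(m+aZ)\psi, \tag{2}$$

$$\Gamma=\frac{1+\epsilon}{2\epsilon},\qquad m=k^2=\Gamma^2+\frac{S_0-1}{\epsilon},\qquad a^2=\frac{I}{2\delta\epsilon^2}.$$

We assume $S_0\ge0$, so that $m\ge0$, and take $k\ge0$. Let $\Lambda(k,a,\gamma)$ be the top Lyapunov exponent of (2). Rescaling time gives $\Lambda(lk,l^2a,l\gamma)=l\Lambda(k,a,\gamma)$.

Three known results are needed.

**(A)** System (1) has exactly one avalanche state if $\Lambda>\Gamma$ and none if $\Lambda<\Gamma$ [3, Theorems 3.1 and 4.1]. The quantity used in [3] is the Furstenberg–Khasminskii expression for $\Lambda-\Gamma$ in another unit of time.

**(B)** Let $N$ be the integrated density of states of $-d^2/dt^2+aZ$. As a function of complex $m$, $\Lambda$ is subharmonic. For $\operatorname{Im}m<0$, the Thouless formula states that $\Lambda=\operatorname{Re}w$, where
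$$w'(m)=\int\frac{dN(E)}{E+m},\qquad w-\sqrt m\to0\quad\text{as } m\to-i\infty .$$
This holds for ergodic potentials with a finite second moment [9,10].

**(C)** Let $B$ be a standard Brownian bridge on $[0,1]$ and put
$$q(y)=\int_0^1\!\!\int_0^1e^{-y|B_s-B_{s'}|}\,ds\,ds'.$$
Pastur's formula [9,10] gives, for $t>0$,
$$K(t):=\int e^{-tE}dN(E)=(4\pi t)^{-1/2}\,\mathbb E\exp\!\big[\tfrac12a^2t^2q(\gamma\sqrt{2t})\big]. \tag{3}$$

Fourier transformation of the kernel yields
$$q(y)=\frac1\pi\int_{\mathbb R}\Big|\int_0^1e^{ipB_s}ds\Big|^2\frac{y\,dp}{y^2+p^2}. \tag{4}$$
For $\operatorname{Re}y>0$ we therefore have $0<|q|<1$ and $|\arg q|\le|\arg y|$. The product $yq(y)$ increases on the positive axis. Its limit is finite almost surely, since the local time of $B$ is square integrable.

## III. Exact growth rate

Let $g$ be the modulus of a standard normal variable independent of $B$. Consider the random function
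$$F(z)=z^3-mz+H(z^2),\qquad H(z^2)=\frac{a^2g^2}{4z}\,q\Big(\frac{\gamma g}{z}\Big),\qquad \operatorname{Re}z>0. \tag{5}$$
By (4), $H(\omega)=\int_0^\infty d\nu(\kappa)/(\kappa+\omega)$ for a positive measure $\nu$, and $0<H(0)<\infty$.

**The roots.** For $\pi/3\le\arg z<\pi/2$, each term of $F$ has nonpositive imaginary part, and that of $H$ is strictly negative. So $F$ has no zeros there. Along the ray $\arg z=\pi/3$, the argument of $F$ changes from $0$ to $-\pi$. The conjugate ray is symmetric, and a large arc between them contributes $2\pi$.

By the argument principle, $F$ has exactly two zeros $z_1,z_2$, both in $|\arg z|<\pi/3$. Either $0<z_1\le z_2<k$, or they are conjugate and we take $\operatorname{Im}z_2>0$. On the positive axis $F$ increases strictly with $g$ and with $a$. Hence a double zero occurs for at most one value of either parameter when the other is fixed. We disregard this null event in averages.

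Put
$$x=\operatorname{Re}z_2,\qquad Y=z_1+z_2,\qquad r=z_1z_2,\qquad \Delta=2x-Y .$$
Thus $\Delta$ is the length of the interval $\{z>0:F(z)<0\}$. Define also
$$\Pi(\kappa)=(\kappa+z_1^2)(\kappa+z_2^2)=(\kappa-r)^2+\kappa Y^2,\qquad c=\int\frac{d\nu}{\Pi},\qquad d=\int\frac{\kappa\,d\nu}{\Pi}.$$
Let $\langle\cdot\rangle$ be the average with respect to the probability measure $d\nu/(c\Pi)$. Polynomial division gives
$$H(z^2)=c\Big\langle\frac{\Pi}{\kappa+z^2}\Big\rangle=d+c(Y^2-2r-z^2)+c\,(z^2-z_1^2)(z^2-z_2^2)\Big\langle\frac1{\kappa+z^2}\Big\rangle. \tag{6}$$
The cubic $z^3-mz+d+c(Y^2-2r-z^2)$ must therefore equal $(z^2-Yz+r)(z+Y-c)$. Comparing coefficients, we obtain
$$cY=Y^2-r-m>0,\qquad d=rY-c(Y^2-r)>0, \tag{7}$$
$$F=(z-z_1)(z-z_2)\Phi,\qquad \Phi=\langle\varphi_\kappa\rangle,\qquad \varphi_\kappa(z)=z+Y-c+c\,\frac{z^2+Yz+r}{\kappa+z^2}. \tag{8}$$

Since $Y^2-r\le3x^2$, (7) implies $x\ge k/\sqrt3$, and also $Y>k$. For distinct real roots we have $z_1<\sqrt{3/5}\,k$, because $z^2H(z^2)$ increases while $z^3(m-z^2)$ decreases beyond that point. Finally, $|z_j|^4\le m|z_j|^2+a^2g^2/4$, so the roots have finite means.

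**An integral for $\Lambda$.** Both sides of (3) are analytic for $\operatorname{Re}t>0$. For $\operatorname{Im}m<0$ and $t_0>0$, Fubini's theorem gives
$$\int_0^{i\infty}e^{-mt}K(t_0+t)\,dt=\int\frac{e^{-t_0E}\,dN(E)}{E+m}.$$
The exponent in (3) has nonpositive real part when $\pi/3\le\arg t\le\pi/2$. On the remainder of the integration line, $|t_0+t|\le2t_0$. Also $N(E)=O(\sqrt E)$ as $E\to\infty$, by (3). Dominated convergence therefore allows $t_0\to0$ on both sides. Integrating in $m$ and fixing the constant by (B), we get
$$w=\mathbb E\,w_B,\qquad w_B=\int_0^{i\infty}\frac{1-e^{-U}}{\sqrt{4\pi t^3}}\,dt,\qquad U=mt-\tfrac12a^2t^2q(\gamma\sqrt{2t}). \tag{9}$$

Here $|1-e^{-U}|\le\min(2,|U|)$, so (9) is continuous in $(m,a)$ up to real $m$. A subharmonic function equals its limit along a segment whenever that limit exists. Thus $\Lambda=\mathbb E\operatorname{Re}w_B$ for real $m$ as well. In particular, $\Lambda$ is continuous and tends to $k$ as $a\to0$.

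**Steepest descent.** Let $m\ge0$. Substitute $s=t^{-1/2}$ and take the complex conjugate:
$$\overline{w_B}=\frac1{\sqrt\pi}\int_0^{\infty e^{i\pi/4}}(1-e^{-U})\,ds,\qquad U=\frac m{s^2}-\frac{a^2}{2s^4}\,q\Big(\frac{\sqrt2\gamma}{s}\Big).$$
With $s=\sqrt2z/g$, the equation $U=g^2/2$ is exactly $F(z)=0$. We move the contour to the curve $s(g)=\sqrt2z_2/g$, which is continuous and is smooth except at one point at most. Its two ends behave as follows.

- As $g\to0$, $s(g)\to\infty$. For $m>0$ this follows from $x\ge k/\sqrt3$. For $m=0$ it holds because $|U|$ is bounded below on bounded parts of the sector. The integrand is $O(s^{-2})$, so the connecting arc contributes nothing.
- As $g\to\infty$, $s(g)\to0$. There $U\sim-Cs^{-3}$ with $C>0$, so $\arg s(g)\to\pi/3$. On the connecting arc, $\operatorname{Re}U\ge C'|s|^{-3}$ with $C'>0$, and again there is no contribution.

Integrating by parts along the curve, and treating the $m$-derivative in the same way, we find
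$$\overline{w_B}=\sqrt{\tfrac2\pi}\int_0^\infty z_2\,e^{-g^2/2}dg,\qquad \partial_m\overline{w_B}=\sqrt{\tfrac2\pi}\int_0^\infty\frac{g^2}{2z_2}\,e^{-g^2/2}dg .$$
The second integral has positive real part. This proves our first result.

**Theorem 1.** *For all $k\ge0$ and $a,\gamma>0$,*
$$\Lambda=\mathbb E\,x=\tfrac12(\mathbb EY+\mathbb E\Delta), \tag{10}$$
*where $x$ is the largest real part of a root of $z^4-k^2z^2+\frac14a^2g^2q(\gamma g/z)=0$ in $\operatorname{Re}z>0$. The exponent $\Lambda$ increases strictly with $k$.*

## IV. Noise influence on the roots

We now show that, for fixed $B$ and $g$ with distinct roots,
$$3a\,\partial_aY>Y-\frac{m}{\sqrt{m+r}}>0. \tag{11}$$
The last inequality follows from $Y>k$. For the first, we rescale $z$ so that $Y=1$. Then (7) becomes
$$m=1-r-c\ge0,\qquad c(1-r)<r. \tag{12}$$

Write $[f]=(f(z_1)-f(z_2))/(z_1-z_2)$. Since $a\partial_aF=2H$, implicit differentiation gives
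$$a\partial_aY=[\,2(z^3-mz)/\Phi\,].$$
At the roots $z^2=z-r$. Therefore
$$\varphi_\kappa(z_j)=p+p'z_j,\qquad p=1-c+\frac{2cr}\Pi,\qquad p'=1+\frac{2c(\kappa-r)}\Pi,$$
$$6z_j^3-4mz_j=(2-2r+4c)z_j-6r .$$

Let $D=\Phi(z_1)\Phi(z_2)=\langle p\rangle^2+\langle p\rangle\langle p'\rangle+r\langle p'\rangle^2$. Because $p>0$ and $p+p'\ge2-c$, we have $D>0$ and
$$T:=[\,2mz/\Phi\,]=\frac{2m\langle p\rangle}{D}\le\frac{2m}{2-c}\le\frac m{\sqrt{1-c}}=\frac m{\sqrt{m+r}} .$$
It remains to prove $3a\partial_aY+T>1$.

We have $D\le\langle\varphi_\kappa(z_1)\varphi_\kappa(z_2)\rangle$. For conjugate roots this is Jensen's inequality. For real roots it is Chebyshev's inequality, since both factors decrease in $\kappa$. Consequently
$$D\,(3a\partial_aY+T-1)\ge\langle n_\kappa\rangle,\qquad n_\kappa=(2-2r+4c)p+6rp'-p^2-pp'-rp'^2 .$$
Expanding, with $\Pi=(\kappa-r)^2+\kappa$, gives
$$n_\kappa=n-\frac{2c}{\Pi}\big\{3r(2r-c)+\kappa(1-4r-c)\big\},\qquad n=3r+2cr+5c(1-c).$$
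This is positive for every $\kappa\ge0$, as two cases show.

*Case $r\le1/2$.* We have
$$\Pi n_\kappa=n\kappa^2+\{n(1-2r)-2c(1-4r-c)\}\kappa+r\{3r^2-(7-2r)rc+(6-5r)c^2\}.$$
By (12), $c^2\le\min(r,c)$, so $n\ge2c$. The coefficient of $\kappa$ is then at least $2c(2r+c)$. The last brace is a quadratic in $c$ with discriminant $r^2(4r^2+32r-23)<0$, so it is positive.

*Case $r>1/2$.* Now $1-4r-c<0$, $2r>c$ and $\Pi\ge r-\frac14$. Substituting $c=1-r-m$, we get
$$\begin{aligned}(4r-1)n_\kappa&\ge(4r-1)n-24cr(2r-c)\\&=r(44r^2-49r+14)+m(48r^2-16r-5)+m^2(4r+5)\\&\ge\tfrac16-m+7m^2>0.\end{aligned}$$

This proves (11). The term $\mathbb EY$ in (10) thus always grows with the noise. Any decrease of $\Lambda$ comes from $\mathbb E\Delta$, that is, from the real roots.

## V. Monotonicity above the noiseless level

First let $k=0$. Then $\Delta=0$, and $\Lambda$ increases strictly by (11). Let $R=\max B-\min B$. Using $\Pi\le(\kappa+r)^2$ and the bound (A1) of the Appendix, we obtain
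$$|z_2|^4\ge\operatorname{Re}\{z_2H(z_2^2)\}=x\!\int\frac{\kappa+r}{\Pi}\,d\nu\ge xH(r)\ge\frac{x\,a^2g^2}{4|z_2|+2\gamma gR}.$$
Since $|z_2|\le2x$, this gives $x^3(x+\gamma)\ge a^2/128$ on the event $\{g\ge1,\ R\le4\}$. The probability $p_0$ of that event is a positive absolute constant. By Theorem 1 it follows, for all $k\ge0$ and $l>0$, that
$$a^2\ge128\,p_0^{-4}\,l^3(l+\gamma)\quad\Longrightarrow\quad\Lambda\ge l. \tag{13}$$

For the rest of this section $k>0$, and we rescale to $k=1$. Put
$$H_0=H(1/3),\qquad \alpha=\frac1a,\qquad \tau=\frac{\gamma}{a^2},\qquad V=\frac4{\sqrt3}\alpha^2+2\tau .$$
The Appendix proves the moment relations
$$\mathbb EH_0=1/V,\qquad \mathbb EH_0^2\le3/V^2, \tag{14}$$
and, for nonreal roots, the bounds
$$H_0\ge11.5\,(x-0.8),\qquad H_0\ge2.7x^3\ \text{ if } x\ge4/3. \tag{15}$$

**Weight of the real roots.** Fix $B$ and $z\in(0,1)$. Then $F(z)<0$ exactly when $g<g_z$, where $g_z$ solves
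$$g_z=\frac{2\alpha z\sqrt{1-z^2}}{\sqrt q},\qquad q=q(\gamma g_z/z).$$
Differentiation gives $-a\partial_ag_z=\chi g_z$, where $\chi=2/(2-\eta)$ and $\eta=-yq'(y)/q(y)$ at $y=\gamma g_z/z$.

Put $b=\alpha\gamma R\sqrt{1-z^2}$. The bound (A1) reads $b\ge(1-q)/\sqrt q$. Together with (A2), it implies
$$q^{-1/2}\le1+b,\qquad q^{-1}\le1+b+b^2,\qquad \chi^2/q\le1+2b+4b^2. \tag{16}$$

The density of $g$ is at most $\sqrt{2/\pi}$. The range of the bridge satisfies $\mathbb ER=\sqrt{\pi/2}$ and $\mathbb ER^2=\pi^2/6$ [11]. Hence
$$\int_{0.8}^1\mathbb P\{F(z)<0\}\,dz\le\sqrt{\tfrac2\pi}\int_{0.8}^12\alpha z\sqrt{1-z^2}\,(1+\mathbb Eb)\,dz\le0.115\,\alpha+0.0648\,\tau. \tag{17}$$

Likewise, from $\mathbb E\Delta=\int_0^1\mathbb P\{g<g_z\}\,dz$ we get
$$1.28\,\mathbb E\Delta-3a\partial_a\mathbb E\Delta\le\frac{2\alpha}3\sqrt{\tfrac2\pi}\int_0^13z\sqrt{1-z^2}\;\mathbb E\frac{1.28+3\chi}{\sqrt q}\,dz .$$
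By Cauchy–Schwarz and (16),
$$(1.28+3\chi)^2/q\le4.28\,(4.28+7.28b+13.28b^2).$$
Under the probability density $3z\sqrt{1-z^2}$, the means of $\sqrt{1-z^2}$ and $1-z^2$ are $3/4$ and $3/5$. A second use of Cauchy–Schwarz gives
$$1.28\,\mathbb E\Delta-3a\partial_a\mathbb E\Delta\le M,\qquad M^2:=5.2\alpha^2+\tau(8.3\alpha+15.9\tau). \tag{18}$$

**Consequences of $\Lambda\ge1$.** For real roots $x^2\ge1/3$, so
$$H_0/3\le x^2H(x^2)=x^3(1-x^2)\le2(1-x).$$
For nonreal roots, (15) gives $x-1\le(H_0-2.3)/11.5$. In both cases
$$x-1\le\frac{H_0}{11.5}\Big(\frac{H_0}{2.3}-1\Big).$$
Averaging with (14) shows that $\Lambda\ge1$ forces $V\le3/2.3$.

Real roots satisfy $z_1<0.8$. With (15), this gives in both cases
$$x\le0.8+\frac{H_0}{11.5}+\int_{0.8}^1\mathbf 1\{F(z)<0\}\,dz.$$
By (14) and (17), $\Lambda\ge1$ therefore also forces
$$1\le\frac1{2.3V}+0.575\,\alpha+0.324\,\tau. \tag{19}$$

At fixed $V\le3/2.3$, the sum of the last two terms is largest at $\tau=0$, and it is at most $0.379\sqrt V$. The function $1/(2.3V)+0.379\sqrt V$ is convex in $\sqrt V$. It is below $0.992$ at $V=0.63$ and below $0.77$ at $V=3/2.3$. Hence
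$$\Lambda\ge1\quad\Longrightarrow\quad V<0.63\quad\Longrightarrow\quad a^2>3(1+\gamma). \tag{20}$$

**The derivative.** We first establish
$$(1+r)^{-1/2}\le1.07-0.35x+0.28\Delta+H_0/90. \tag{21}$$
On $[1/\sqrt3,\,4/3]$ the function $(1+x^2)^{-1/2}+0.35x$ decreases and then increases, and it is below $1.07$ at both ends. Since $r\ge x^2$ for nonreal roots, this proves (21) for such roots when $x\le4/3$. When $x>4/3$, the excess is at most $0.35(x-\frac43)\le0.35x^3/12\le H_0/90$, by (15).

For real roots, $r=x(x-\Delta)$ with $0\le\Delta\le x<1$. The left side of (21) is convex in $\Delta$. Even without the term $H_0/90$, the inequality holds at $\Delta=0$ and at $\Delta=x$, so it holds between them.

Both $Y$ and $g_z$ are continuous, piecewise smooth and monotone in $a$. By Tonelli's theorem, $\mathbb EY$ and $\mathbb E\Delta$ are locally absolutely continuous and may be differentiated under the average almost everywhere. We combine (10), (11) and (18), bounding $(1+r)^{-1/2}$ either by $1$ or by (21). For almost every $a$,
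$$6a\,\partial_a\Lambda\ge\max\Big\{2\Lambda-1,\ \ 2.35\Lambda-1.07-\frac1{90V}\Big\}-M. \tag{22}$$

Suppose $\Lambda\ge1$. By (20), only two cases arise.

*Case $V\le0.4$.* Here $\tau\le0.2-1.15\alpha^2$, so $8.3\alpha+15.9\tau\le4.13$. Thus $M^2\le2.26V<1$, and the first entry of the maximum exceeds $M$.

*Case $0.4<V<0.63$.* Convexity gives $1/V\le(1.03-V)/0.252$. Inserting this into (19) yields
$$\tau\le0.249+0.184\alpha-1.27\alpha^2 .$$
It follows that $8.3\alpha+15.9\tau\le5.52$, and then
$$M^2\le5.2\alpha^2+5.52\tau\le1.375+1.016\alpha-1.81\alpha^2<1.52 .$$
So $M<1.24$, while the second entry of the maximum is at least $1.28-\frac1{36}>1.25$.

The right side of (22) is continuous in $a$. Hence $\Lambda$ increases strictly in a neighborhood of every $a>0$ at which $\Lambda\ge1$, and it cannot return to that level. Together with (13) and (20), and with the scale restored, this gives the following.

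**Theorem 2.** *For $k,\gamma>0$ there is a number $a_0$, with $a_0^2>3k^3(k+\gamma)$, such that $\Lambda<k$ for $0<a<a_0$. On $[a_0,\infty)$ the exponent increases strictly from $k$ to infinity. For $k=0$ the latter statement holds with $a_0=0$.*

## VI. Phase diagram

For $0\le S_0\le1$ we have $k\le\Gamma$. By Theorem 2, $\Lambda-\Gamma$ has exactly one zero $a_c>0$, where it changes from negative to positive. By Theorem 1, $a_c$ decreases strictly with $S_0$.

The smallest value of $a_c$ occurs at $k=\Gamma$, so $a_c^2>3\Gamma^3(\Gamma+\gamma)$. The matching upper bound is (13) with $l=\Gamma$. We return to the original variables through $I_c=2\delta\epsilon^2a_c^2$.

Next fix $0<I<I_c(1)$. Then $\Lambda<\Gamma$ at $S_0=1$, and $\Lambda$ increases continuously and without bound with $S_0$. It therefore crosses $\Gamma$ at a single value $S_c(I)>1$. For any $S_0>1$, however, $\Lambda\to k>\Gamma$ as the noise vanishes, and $\Lambda\to\infty$ as it grows. Criterion (A) now gives the main result.

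**Theorem 3.** *Let $\epsilon,\delta>0$ be arbitrary.*

*(i) For each $S_0\in[0,1]$ there is a single critical intensity $I_c(S_0)$. For $0<I<I_c$, the resting state is the only stationary distribution of (1). For $I>I_c$, there is in addition exactly one avalanche state.*

*(ii) The function $I_c(S_0)$ decreases strictly. With an absolute constant $C$,*
$$3I_0<I_c\le C\,I_0,\qquad I_0=\frac{(1+\epsilon)^3}{4\epsilon}\Big(1+\delta\,\frac{1+\epsilon}{2\epsilon}\Big). \tag{23}$$

*(iii) For every $0<I<I_c(1)$, the noise raises the critical slope to a value $S_c(I)>1$. If $1<S_0<S_c(I)$, there is no avalanche state at intensity $I$, although one exists at all sufficiently small and all sufficiently large intensities.*

## VII. Discussion

Part (i) shows that the two thresholds of [3] can be taken equal for all $\sigma,\beta>0$ and $0\le\rho<1$. Part (iii) disproves the second expectation of that paper, that the nontrivial state exists at every intensity when $\rho>1$. Reentrance of this kind was found earlier for an oscillator with white parametric noise [7].

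The theorem confirms the mechanism proposed in [2]: slope noise alone creates avalanches, even at $S_0=0$. It also corrects the phase diagram of that work. By (23), $I_c>3/(4\epsilon)$. At fixed $I$ and $0\le S_0\le1$, the adiabatic limit $\epsilon,\delta\to0$ therefore has no avalanche state. The finite onset and the law $u^{-2}$ obtained by formal elimination do not describe a stationary state of (1) in this limit.

Formula (10) passes a simple check. At $\gamma=0$ we have $q=1$ and $z_2=\frac12(\sqrt{m+ag}+\sqrt{m-ag})$. This gives $\mathbb E\sqrt{(m+aZ)_+}$, which is the slow-noise limit proved in [4].

Several questions remain open. We have not decided whether an avalanche state exists exactly at $I=I_c$, nor computed the exponent of its size distribution. The fractional feedback and the velocity noises of [2] are not treated. The proof needs only $m\ge0$, so it extends to $S_0\ge-(1-\epsilon)^2/4\epsilon$, but not to more negative slopes.

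## VIII. Appendix

**Bounds on $q$.** Let $y>0$. Consider the measure on $[\min B,\max B]$ with density $y/2$ and with mass $1/2$ at each end. Its total mass is $1+yR/2$. Its potential for the positive definite kernel $e^{-y|\cdot|}$ equals $1$ on that interval. Cauchy–Schwarz against the occupation measure of $B$ gives
$$q(y)\ge(1+yR/2)^{-1}. \tag{A1}$$

The function $f=1/q-q$ maps the right half-plane into itself and is real on the real axis. The Schwarz–Pick lemma gives $yf'\le f$, that is, $\eta\le(1-q^2)/(1+q^2)$. Hence $\chi\le2(1+q^2)/(1+3q^2)$. We claim that
$$\chi^2\le q+2\sqrt q\,(1-q)+4(1-q)^2. \tag{A2}$$

Put $t=\sqrt q$. The right side of (A2) minus $4(1+q^2)^2/(1+3q^2)^2$ equals $t(1-t)(1+3t^4)^{-2}$ times
$$(2-5t-5t^2+8t^3+16t^4)+t^4(4-9t-9t^2+18t^3+36t^4).$$
The second bracket is at least $9/5$ of the first. Since $t^3\ge0.8t^2-0.16t$ and $t^4\ge0.32t^2-0.0256$, the first is at least $1.59-6.28t+6.52t^2$. This quadratic has negative discriminant, which proves (A2).

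**Proof of (14).** Put $Q_t=t^2q(\gamma\sqrt{2t})$ and
$$J_n(k)=\int_0^\infty(4\pi t^3)^{-1/2}e^{-k^2t}\,\mathbb EQ_t^n\,dt .$$
The quantity $Q_t^n$ is an integral over $n$ pairs of marked times on a Brownian loop. Rotating the first mark to time zero cancels one factor $1/t$ and leaves $(2n-1)!$ cyclic orders.

After integration over times, each arc between successive marks contributes $e^{-k|\cdot|}/2k$, and each pair contributes $e^{-\gamma|\cdot|}$. Now order the marks in space. A gap crossed by $i$ arcs and $j$ pairs integrates to $1/(ik+j\gamma)$. Thus $J_1=2(2k)^{-2}(2k+\gamma)^{-1}$.

For $n=2$, each outer gap gives $1/(2k+\gamma)$. The middle gap is crossed by two arcs in four of the cyclic orders, and by four arcs in the other two. It is crossed by no pair in 8 of the spatial orders, and by both pairs in the other 16. With $\theta=2k/(2k+\gamma)\le1$, we obtain
$$kJ_2=\frac{5+\frac{8k}{k+\gamma}+\frac{4k}{2k+\gamma}}{4k^4(2k+\gamma)^2}\le\frac{5+10\theta}{4k^4(2k+\gamma)^2}\le\frac{3(3+2\theta)}{4k^4(2k+\gamma)^2}=-\frac34\frac{d}{dk}\frac1{k^3(2k+\gamma)^2}.$$
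The substitution $t=g^2/2$ then gives
$$\mathbb E\,g^2q(\gamma g)=4J_1(1)=\frac2{2+\gamma},\qquad \mathbb E\,g^4q(\gamma g)^2=16\int_1^\infty kJ_2\,dk\le\frac{12}{(2+\gamma)^2}.$$
Since $H_0=\frac{\sqrt3}4a^2g^2q(\sqrt3\gamma g)$, replacing $\gamma$ by $\sqrt3\gamma$ proves (14).

**Proof of (15).** For nonreal roots, $\Pi(\kappa)/(\kappa+\frac13)$ is convex in $\kappa\ge0$. By (6), $d+cz_1^2=H(z_2^2)=z_2(1-z_2^2)$. Jensen's inequality therefore gives
$$H_0\ge\frac{c^2\,\Pi(d/c)}{d+c/3}=\frac{r\{(1+r)^2-Y^2\}}{d+c/3}.$$
Put $W=(Y^2-1)/2=2x^2-\frac12$ and $r=W+\zeta$. By (7), this becomes
$$\frac{H_0}Y\ge\frac{W^3+(3W^2+2W)\zeta+(3W+2)\zeta^2+\zeta^3}{W^2+W/3+(4W+5/3)\zeta-\zeta^2},$$
with a positive denominator. From $r\ge Y^2/4$ we have $\zeta\ge\frac14-\frac W2$. Hence $H_0\ge jY$ whenever the quadratic
$$W^3-jW\big(W+\tfrac13\big)+\big\{3W^2+2W-j\big(4W+\tfrac53\big)\big\}\zeta+\big(\tfrac52W+\tfrac94+j\big)\zeta^2$$
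is nonnegative for all $\zeta$. Only $x\ge0.8$, that is $W\ge0.78$, needs attention.

For $0.78\le W\le3$, take $j=W-\frac13$. The three coefficients are
$$A_0=\frac W9,\qquad A_1=\frac59+\frac53W-W^2,\qquad A_2=\frac72W+\frac{23}{12}.$$
Here $-1.15W\le A_1\le1.25$, while $2\sqrt{A_0A_2}\ge\max(1.26,\,1.24W)$. So the discriminant is negative and $H_0\ge4x^3-\frac53x$. For $x>0$, the minimum of $4x^3-\frac53x-11.5(x-0.8)$ is $9.2-\frac{79}9\sqrt{79/72}>0.005$.

For $W\ge3$, that is $x^2\ge7/4$, take $j=4W/5$. Then $A_0\ge W^3/9$, $|A_1|\le W^2/5$ and $A_2\ge3W$, so the discriminant is again negative. Therefore
$$H_0\ge3.2x^3-0.8x\ge2.7x^3\ge11.5(x-0.8),$$
where the last step uses $x^3\ge4.32(x-0.8)$. This range includes $x\ge4/3$, and (15) is proved.
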